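# A short self-contained proof for fully dynamic approximate weighted matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anand, Baswana, Gupta and Sen showed how to maintain an 8-approximate maximum weight matching under edge insertions and deletions, and a 4.9108-approximate one in expectation. Their expected amortized update time is $O(\log n\log C)$, where $C$ is the ratio of the largest edge weight to the smallest. We prove both statements with one algorithm, whose ratio is always at most $4+\varepsilon$. The proof consists of two short lemmas and a telescoping sum. It does not use a dynamic maximal matching algorithm or any other theorem about matchings.

## 1. The theorem and its background

A graph $G$ on $n\ge2$ fixed vertices starts empty and undergoes insertions and deletions of edges with positive weights. Let $C\ge 2$ bound the ratio between the weights of any two edges present at the same time. The algorithm need not know $C$.

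As in [1], the update sequence is fixed in advance (an oblivious adversary). Drawing a random index or computing $\lfloor\log_\alpha w\rfloor$ takes constant time. Tables are hashed, so they need no initialization and have constant expected access time.

**Theorem.** *For every fixed $\varepsilon>0$, a randomized algorithm explicitly maintains a matching $M$ of $G$ with the following guarantees.*

1. *After every update, and for every outcome of the random choices, $w(M^*)\le(4+\varepsilon)\,w(M)$, where $M^*$ is a maximum weight matching.*
2. *Any sequence of $T$ updates takes expected time $O(T\log n\log C)$.*

Taking $\varepsilon=0.9$ gives both main results of [1].

### Previous proofs

The proof in [1] runs the dynamic maximal matching algorithm of Baswana, Gupta and Sen [2] on disjoint weight classes and merges the results greedily. A four-case charging argument gives the ratio 8. A second analysis, with randomly shifted classes, gives 4.9108 in expectation.

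The simplest later route that I know is due to Stubbs and Vassilevska Williams [4], who made the streaming algorithm of Crouch and Stubbs [3] dynamic. They turn an unweighted $\beta$-approximation into a weighted $(2+\varepsilon)\beta$-approximation, with a factor $O(\varepsilon^{-2}\log^2C)$ in the update time. This gives ratio $4+\varepsilon$ in time $O(\log n\log^2C)$ with [2], or $O(\log^2 C)$ with Solomon's maximal matching algorithm [5].

More elaborate reductions lose less in the ratio [6–10]. For example, [7] combined with [5] gives $3+\varepsilon$. Each of these routes needs both a reduction and a separately proved dynamic matching algorithm.

### What is new

The contribution is the proof; I do not claim a record bound. It makes three simplifications.

- **Dynamic maximal matching is no longer needed.** This is the deepest ingredient of the proof in [1]. Section 4 replaces it with a three-step algorithm, analysed by one union bound and one recurrence.
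- **One sum proves the ratio, with only $O(1)$ unweighted updates per update.** We use the counting argument of [3], but give each edge only to the constantly many thresholds just below its weight. This removes the charging cases and the random shift of [1]. It also avoids the extra logarithm of [4], which is why an elementary $O(\log n)$-time subroutine suffices.
- **The merge is one loop.** It keeps the invariant of [1] and uses the same downward search. A single count replaces the recursion and the separate cases.

Other ideas are also borrowed. Overlapping weight windows appear in [8, 10]. Abboud et al. [11] keep deleted random edges in the solution until they become too numerous. The statement of Lemma A below follows from their set cover algorithm, whose analysis uses critical levels, token transfers and a coupling. Our algorithm for Lemma A instead adapts the halving levels and lazy rebuilding used in dynamic submodular maximization [12, 13]. No result from these papers is assumed below.

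## 2. Proof of the theorem

Fix an integer $q\ge2$ and put
$$\alpha=\frac{q}{q-1}.$$
Hidden constants depend only on $q$. Two edges *meet* if they share an endpoint; in particular, an edge meets itself. We use two lemmas, proved in Sections 3 and 4.

**Lemma A (unweighted matching).** *In an initially empty dynamic graph on $n$ vertices, one can maintain a matching $N$ such that, after every update, every matching of the graph has at most $2\alpha|N|$ edges. Any $T$ updates take expected time $O(T\log n)$, and hence cause $O(T\log n)$ single-edge changes to $N$ in expectation.*

**Lemma B (merging).** *Let $N_i$, $i\in\mathbb Z$, be initially empty matchings that change one edge at a time. One can maintain a matching $M$, in which each edge is taken from some $N_i$ and carries that $i$ as its label, such that*
$$\text{every edge of }N_i\text{ meets an edge of }M\text{ with label at least }i.\tag{$*$}$$
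*A change takes time $O(L)$, given an interval of $L$ integers that contains every $i$ for which $N_i$ is nonempty just before or after the change.*

**The algorithm.** Let $k=q^2$. For each integer $i$, define the *window*
$$G_i=\{e\in G:\ \alpha^i\le w(e)<\alpha^{i+k}\}.$$
Maintain a matching $N_i$ of $G_i$ by Lemma A, ignoring the weights. Start this instance when $G_i$ first receives an edge. Pass each change of $N_i$, as it happens, to Lemma B, and output $M$.

**The ratio.** An edge of $M$ with label at least $i$ weighs at least $\alpha^i$, and it meets at most two edges of the matching $N_i$. So Lemma A and $(*)$ give
$$|M^*\cap G_i|\ \le\ 2\alpha|N_i|\ \le\ 4\alpha\,\bigl|\{e\in M:w(e)\ge\alpha^i\}\bigr|.$$
Multiply by $\alpha^i-\alpha^{i-1}$ and sum over all integers $i$. Consider an edge $e$, and let $c=\lfloor\log_\alpha w(e)\rfloor$.

- If $e\in M$, it is counted on the right for all $i\le c$. It contributes $4\alpha\cdot\alpha^c\le4\alpha\,w(e)$.
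- If $e\in M^*$, it is counted on the left for $c-k<i\le c$. Since $\alpha^{-k}=(1-1/q)^{q^2}\le\exp(-q)\le1/q$, it contributes
$$\alpha^c(1-\alpha^{-k})\ \ge\ \alpha^{c-1}\ \ge\ w(e)/\alpha^2 .$$

Hence $w(M^*)\le4\alpha^3w(M)$. The factor $4\alpha^3$ tends to 4 as $q$ grows, and it is below $4.86$ for $q=16$.

**The time.** Each edge lies in exactly $k$ windows. So the windows receive $kT$ updates in total, and each window's update sequence is fixed in advance. By Lemma A, they take expected time $O(T\log n)$ and cause $O(T\log n)$ expected changes to the matchings $N_i$.

During one update of $G$, the indices of the nonempty windows lie in an interval of $L\le\log_\alpha C+k+1=O(\log C)$ integers. A balanced search tree of the current weights supplies this interval in $O(\log n)$ time per update. By Lemma B each change costs $O(\log C)$, so the expected total time is $O(T\log n\log C)$. ∎

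## 3. Proof of Lemma B

Let $\ell(v)$ be the label of the edge of $M$ at $v$, or $-\infty$ if $v$ is free. Call an edge $uv$ of $N_j$ *bad* if $\ell(u)<j$ and $\ell(v)<j$. Condition $(*)$ says that no edge is bad.

Suppose an edge is inserted into or deleted from $N_i$. If it is deleted and belongs to $M$ with label $i$, remove it from $M$. Then sweep down to the bottom of the given interval:

> For $j=i,i-1,\dots$, *fix* every bad edge of $N_j$: remove the edges of $M$ that meet it, and add it to $M$ with label $j$.

**Correctness.** Before the sweep, no $N_j$ with $j>i$ has a bad edge. A fix at step $j$ removes only edges with labels below $j$, so it creates no bad edge in $N_j,N_{j+1},\dots$. Thus no bad edge remains after the sweep.

**Time.** Call a vertex an *orphan* if it was matched in $M$ before the change and is free now.

At step $j$, every bad edge of $N_j$, other than the newly inserted edge of $N_i$, has an orphan endpoint. Indeed, it was not bad before the change, so one of its endpoints $x$ had $\ell(x)\ge j$. Now $\ell(x)<j$, so $x$ has lost its edge. It has not received a new one, because all edges added so far have labels at least $j$.

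Fixing such an edge matches an orphan. It removes at most one edge of $M$, at the other endpoint, and so creates at most one new orphan. The only other operation is removing the deleted edge or fixing the inserted one, and this creates at most two orphans.

So there are never more than two orphans. Keep them in a list. At step $j$ it suffices to inspect their edges in $N_j$, together with the inserted edge when $j=i$. Each step therefore takes constant time. ∎

## 4. Proof of Lemma A

We build a greedy matching from random edges. Early edges are drawn from large sets, so few of them are deleted soon. Late edges are drawn from small sets, so they are cheap to redraw.

Let $K=15q$ and $h=\lceil2\log_2n\rceil$. We keep a matching $P$, partitioned into *levels* $P_0,\dots,P_h$. An edge deleted from the graph may stay in $P$, marked *dead*. A reinserted edge counts as a new edge. The output $N$ consists of the edges of $P$ that are not dead. Level $i$ is *spoiled* if more than $|P_i|/q$ of its edges are dead.

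We also store the sets
$$R_i=\{\text{current edges that meet no edge of }P_{i+1}\cup\dots\cup P_h\},\qquad 0\le i\le h.$$
Thus $R_h$ is the whole edge set. Initially all sets are empty. Update number $t=1,2,\dots$ is handled as follows.

> 1. Insert the edge into, or delete it from, the appropriate sets $R_i$. If a deleted edge is in $P$, mark it dead.
> 2. Let $j\le h$ be the largest index such that $2^j$ divides $t$ or level $j$ is spoiled. Empty $P_0,\dots,P_j$.
> 3. For $i=j,j-1,\dots,0$, *build level $i$*:
>    - Let $S$ be a copy of $R_i$.
>    - While $|S|>K(2^i-1)$, draw a uniformly random edge of $S$, add it to $P_i$, and remove from $S$ all edges that meet it.
>    - If $i>0$, set $R_{i-1}\leftarrow S$.

**Correctness.** During a build, $S$ is the set of current edges that meet no edge of $P$. So $P$ remains a matching. Level 0 is built at every update, and its loop ends with $S$ empty. Hence the $2|P|$ endpoints of $P$ cover all current edges, and every matching has at most $2|P|$ edges. After the update no level is spoiled, so $|N|\ge(1-1/q)|P|=|P|/\alpha$.

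**Building level $i$ costs $O(2^i)$.** We have $|R_h|\le n^2\le2^h$. For $i<h$, the set $R_i$ has at most $K2^{i+1}$ edges initially and just after each build of level $i+1$. Such a build happens at least once every $2^{i+1}$ updates. In between, $R_i$ gains at most one edge per update. So $|R_i|=O(2^i)$ at all times.

Store $S$ in an array, with deletion by swapping with the last entry, and form its adjacency lists. Each list is scanned at most once, so the build takes time $O(2^i)$. The cost of emptying $P_i$ later is charged to this build.

**A build is unlikely to spoil quickly.** Condition on everything that happens before a given build of level $i$. Call an edge *doomed* if it is deleted within the next $2^i-1$ updates. The doomed edges form a fixed set of size at most $2^i-1$. Each draw is made from more than $K(2^i-1)$ edges. Whatever the earlier draws were, it is therefore doomed with probability at most $1/K$.

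Call the build *unlucky* if more than $|P_i|/q$ of its draws are doomed. If an unlucky build has $d$ doomed draws, then $d\ge1$ and $|P_i|<qd$, so all $d$ occur among the first $qd$ draws. For any $d$ specified positions, the probability that these draws all take place and are doomed is at most $K^{-d}$. Since $\binom{qd}{d}\le(3q)^d$,
$$\Pr[\text{unlucky}]\ \le\ \sum_{d\ge1}\binom{qd}{d}K^{-d}\ \le\ \sum_{d\ge1}5^{-d}\ =\ \frac14 .$$

**Counting builds.** Let $B_i\le T$ be the expected number of builds of level $i$ during $T$ updates, and put $B_{h+1}=0$. If level $i$ is built at update $t$, then one of the following holds:

- level $i+1$ is also built;
- $2^i$ divides $t$;
- $2^i$ does not divide $t$, and level $i$ is spoiled.

Level $i$ is built at every multiple of $2^i$. So in the third case its previous build was at most $2^i-1$ updates ago. All its dead edges were doomed then, and that build was unlucky. Each build is blamed in this way at most once, and the expected number of unlucky builds of level $i$ is at most $B_i/4$. Therefore
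$$B_i\ \le\ B_{i+1}+\frac{T}{2^i}+\frac{B_i}{4}.$$
Downward induction on $i$ gives $B_i\le\frac43\left(\frac{2T}{2^i}+\frac{T}{2^i}\right)=\frac{4T}{2^i}$.

Store the level of the $P$-edge at each vertex, and the size and dead count of each level. Then step 1 and the choice of $j$ take $O(h)$ time per update. The expected total time is
$$O(Th)+\sum_{i=0}^{h}B_i\cdot O(2^i)=O(T\log n).\qquad∎$$

## References

1. A. Anand, S. Baswana, M. Gupta, S. Sen. Maintaining approximate maximum weighted matching in fully dynamic graphs. FSTTCS 2012.
2. S. Baswana, M. Gupta, S. Sen. Fully dynamic maximal matching in $O(\log n)$ update time. FOCS 2011. arXiv:1103.1109.
3. M. Crouch, D. Stubbs. Improved streaming algorithms for weighted matching, via unweighted matching. APPROX 2014.
4. D. Stubbs, V. Vassilevska Williams. Metatheorems for dynamic weighted matching. ITCS 2017.
5. S. Solomon. Fully dynamic maximal matching in constant update time. FOCS 2016. arXiv:1604.08491.
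6. M. Gupta, R. Peng. Fully dynamic $(1+\epsilon)$-approximate matchings. FOCS 2013. arXiv:1304.0378.
7. A. Bernstein, A. Dudeja, Z. Langley. A framework for dynamic matching in weighted graphs. STOC 2021.
8. A. Bernstein, J. Chen, A. Dudeja, Z. Langley, A. Sidford, T.-W. Tu. Matching composition and efficient weight reduction in dynamic matching. SODA 2025. arXiv:2410.18936.
9. A. Bernstein, J. Chen. From unweighted to weighted dynamic matching in non-bipartite graphs: a low-loss reduction. arXiv:2510.19049.
10. J. Chen. The power of local marginals: an $O(\varepsilon^{-1})$-aspect-ratio reduction for dynamic weighted matching. arXiv:2608.27805.
11. A. Abboud, R. Addanki, F. Grandoni, D. Panigrahi, B. Saha. Dynamic set cover: improved algorithms and lower bounds. STOC 2019. arXiv:1804.03197.
12. S. Lattanzi, S. Mitrović, A. Norouzi-Fard, J. Tarnawski, M. Zadimoghaddam. Fully dynamic algorithm for constrained submodular optimization. NeurIPS 2020. arXiv:2006.04704.
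13. P. Dütting, F. Fusco, S. Lattanzi, A. Norouzi-Fard, M. Zadimoghaddam. Fully dynamic submodular maximization over matroids. ICML 2023. arXiv:2305.19918.
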